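\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{The Exact Boundary of Global Stability\\ in the Keldysh Problem of Flutter Suppression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for global stability of the Keldysh model
of flutter suppression with one degree of freedom. It has the form
$\mu>-m\sqrt{\Phi\kappa}$, where $m$ depends on one dimensionless parameter.
We prove that $m$ is analytic and strictly increasing, and that it runs from the
harmonic balance constant $\frac8\pi\sqrt{2/3}\approx2.08$ to $2\sqrt2$.
So the stability condition that Keldysh stated without proof in 1944 is true,
and its constant is the best one valid for all parameters.
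The earlier rigorous constant was $2$.
We also obtain the asymptotics of $m$ at both ends, find the exact number of limit cycles,
and determine when the flutter is a hidden attractor.
\end{abstract}

\section*{INTRODUCTION}

Flutter of a control surface can be suppressed by attaching a damper to it.
A hydraulic damper is nonlinear: its force has a dry friction part and a part that is
quadratic in the velocity. In 1944 M.V.~Keldysh \cite{Keldysh} asked which parameters
of such a damper exclude oscillations for all initial data. He answered the question by
harmonic balance and noted that his argument was not a proof.

Leonov and Kuznetsov \cite{LK} treated the model as a differential inclusion and proved
global stability with Keldysh's constant $2.08$ replaced by $2$
(see also \cite{LK-DAN,Kudryashova}). They also observed numerically that the limit cycles
predicted by Keldysh can be absent. Their condition is the one recorded in the survey
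\cite{Survey}, and we know of no later improvement. Subsequent work has given an exact
frequency analysis of a modified system \cite{Boiko} and has searched for periodic
solutions in the model with two degrees of freedom \cite{KAMMKK}.

Bounds on the number of limit cycles are known for related equations.
An oscillator with dry friction and cubic damping is studied in \cite{CDTX}.
Recent bounds for Li\'enard systems \cite{OpenAI,CCT,Feng} rest on a comparison of
half-orbits. They assume a continuous characteristic, which excludes dry friction.
The limits of bifurcation curves for weak and strong nonlinearity are computed for some
Li\'enard systems in \cite{LRL}. Such limits say nothing about intermediate parameter
values. The main step of this work is to prove that in the Keldysh model the threshold
moves monotonically from one limit to the other.

\section*{GLOBAL STABILITY AND LIMIT CYCLES IN THE KELDYSH MODEL}

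The model with one degree of freedom is
\begin{equation}\label{model}
  J\ddot x+kx+\mu\dot x=-(\Phi+\kappa\dot x^2)\sign\dot x .
\end{equation}
Here $J>0$ is the moment of inertia, $k>0$ the stiffness, $\Phi>0$ the dry friction,
and $\kappa>0$ the quadratic coefficient of the damper. The coefficient $\mu$ is the linear
damping minus the aerodynamic excitation. Put
\[
  m_K=\frac8\pi\sqrt{\frac23}=2.079\ldots
\]
Keldysh's two assertions are as follows (see \cite{LK,Survey}).
{\it
\begin{enumerate}
\item[K1.] For $\mu>-m_K\sqrt{\Phi\kappa}$ every trajectory tends to the stationary segment.
\item[K2.] For $\mu<-m_K\sqrt{\Phi\kappa}$ there are two limit cycles,
an unstable one inside a stable one.
\end{enumerate}}

As in \cite{LK}, we replace $\sign$ by the set-valued function $\Sign$ with
$\Sign0=[-1,1]$ and use Filippov solutions \cite{Filippov}. The substitution
$x\to(J/\kappa)x$, $t\to\sqrt{J/k}\,t$ gives
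\begin{equation}\label{DI}
  \dot x=v,\quad \dot v\in-x+av-(F+v^2)\Sign v,
  \qquad a=-\frac{\mu}{\sqrt{Jk}},\quad F=\frac{\Phi\kappa}{Jk}.
\end{equation}
Note that $a/\sqrt F=-\mu/\sqrt{\Phi\kappa}$. Since $\Sign$ is monotone, solutions are
unique in forward time. The stationary segment is $\Lambda=\{|x|\le F,\ v=0\}$, and
solutions cross the rest of the line $v=0$. The model is called \emph{globally stable} if
every solution tends to $\Lambda$. Theorem~1 of \cite{LK} states that this holds when
$\mu>-2\sqrt{\Phi\kappa}$. Below, $-\omega=-2.338\ldots$ is the largest zero of the Airy
function $\Ai$.

\medskip
{\bf Theorem 1}. {\it There is a real-analytic function $m$ on $(0,\infty)$ such that
(\ref{model}) is globally stable if and only if
\begin{equation}\label{crit}
  \mu>-m(F)\sqrt{\Phi\kappa}.
\end{equation}
For all $F>0$ one has
\begin{equation}\label{mono}
  m'(F)>0,\qquad m_K<m(F)<2\sqrt2 .
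\end{equation}
Both bounds are sharp:
\begin{align}
  m(F)&=m_K\Big[1+\Big(\frac{23}{360}-\frac{16}{27\pi^2}\Big)F+O(F^2)\Big], && F\to0,
  \label{small}\\
  m(F)^2&=8-\frac{2^{7/3}\omega}{F^{2/3}}+\frac{4\ln F}{3F}+O\Big(\frac1F\Big), && F\to\infty.
  \label{large}
\end{align}}

The case $\mu\ge0$ is covered by \cite{LK}, so from now on $a>0$.
In the half-plane $v>0$ the shift $z=x+F$ removes $F$ from (\ref{DI}):
\begin{equation}\label{aux}
  \dot z=v,\qquad \dot v=-z+g(v),\qquad g(v)=av-v^2 .
\end{equation}
We shall see that the solution of (\ref{aux}) starting at $(-p,0)$, $p>0$, first returns to
the line $v=0$ at a finite time $T$ and at a point $(q,0)$ with $q>0$.
We call this piece of trajectory an \emph{arc}, write $q=Q(p,a)$, and put
\begin{equation}\label{defF}
  F_*(a)=\frac12\max_{p>0}\big(Q(p,a)-p\big),\qquad
  F_0(a)=\frac12\lim_{p\to0+}Q(p,a).
\end{equation}

{\bf Theorem 2}. {\it One has $0\le F_0(a)<F_*(a)$, and $F_0(a)>0$ exactly when $a\ge2$.
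\begin{enumerate}
\item If $F>F_*(a)$, every solution of (\ref{DI}) reaches $\Lambda$ in finite time.
\item If $F=F_*(a)$, there is exactly one periodic orbit, and it has multiplicity two.
It attracts the solutions outside it. The solutions inside it reach $\Lambda$ in finite time.
\item If $F_0(a)<F<F_*(a)$, there are exactly two periodic orbits, both hyperbolic.
The inner one is unstable and bounds the basin of $\Lambda$. The outer one attracts all
solutions outside the inner one. It is a hidden attractor, that is, its basin misses a
neighbourhood of $\Lambda$.
\item If $F\le F_0(a)$, there is exactly one periodic orbit. It is hyperbolic and stable,
and it attracts every solution that crosses the line $v=0$ outside $\Lambda$.
Hence it is self-excited rather than hidden.
\end{enumerate}}

{\bf Theorem 3}. {\it Put $c=a/2$. For all $a>0$,
\begin{equation}\label{explicit}
  \frac{a^2}{8}<F_*(a)<\min\Big\{\frac{3\pi^2a^2}{128},\ \frac{a^2}{8}+\frac\omega2c^{2/3}\Big\}.
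\end{equation}
For $a\ge8$,
\begin{equation}\label{explicit2}
  F_*(a)>F_0(a)\ge\frac{a^2}{8}+\frac\omega2c^{2/3}-1-\frac14\ln\big(1+c^{4/3}\big).
\end{equation}}

The proofs use Andronov's method of point mappings \cite{AVK} and rest on five lemmas.

\subsection*{Concavity of the point mapping}

At a critical point of $v(t)$ on an arc we have $\ddot v=-v<0$. So $v$ rises to a single
nondegenerate maximum $A$ and then falls. Along an arc put
\[
  E(t)=\exp\Big(-\int_0^tg'(v(\tau))\,d\tau\Big).
\]

{\bf Lemma 1}. {\it Every solution of (\ref{aux}) in the half-plane $v>0$ reaches the ray
$\{v=0,\ z>0\}$ in finite time. The function $Q$ is analytic, $Q<2+a^2/3$, and
\begin{equation}\label{var}
  Q_p=\frac{p}{qE(T)},\qquad Q_a=\frac1{qE(T)}\int_0^Tv^2E\,dt .
\end{equation}
The limit $Q(0+,a)$ is zero for $a<2$ and positive for $a\ge2$.
For each $a$ there is $p$ with $Q_p(p,a)>1$.}

{\it Proof.} While $v>0$, the variable $z$ increases and $\dot v\le-z(0)+g(v)$, so $v$ is
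bounded. Suppose that $v>0$ for all time. Then $z$ is bounded, since otherwise
$\dot v\to-\infty$. The limit set is invariant and lies on a line $z={\rm const}$, so it is
the origin. This is impossible, because the origin is a source. Thus the solution reaches
$v=0$ at a point other than the origin where $\dot v=-z\le0$. The crossing is transversal,
so $Q$ is analytic.

Along an arc, $V=z+v^2/4$ starts from a negative value and satisfies
\[
  2\,dV/dz=2-V+av-\tfrac34v^2\le2+a^2/3-V .
\]
This gives the bound for $Q$.

For a variation $(\delta z,\delta v)$ caused by $(\delta p,\delta a)$, the function
$W=\dot z\,\delta v-\dot v\,\delta z$ satisfies
\[
  \dot W=g'(v)W+v^2\delta a,\qquad W(0)=p\,\delta p,\qquad W(T)=q\,\delta q .
\]
This gives (\ref{var}). In particular $Q$ increases in $p$, and $Q(0+,a)$ exists.

For $a<2$ the origin is a focus, and $Q/p\to\exp(\pi a/\sqrt{4-a^2})>1$ as $p\to0$.
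This proves the remaining claims in this case.

Let $a\ge2$ and $0<v<1/12$. In the region $z\le v+2v^2$ we have $\dot v\ge v-3v^2>0$,
and on its boundary
\[
  \frac{d}{dt}(z-v-2v^2)\le v-(1+4v)(v-3v^2)=-v^2(1-12v)<0 .
\]
So every arc has height $A\ge1/12$. By continuous dependence on initial data,
$T\to\infty$ as $p\to0$. Also $d(v^2/2)/dz=g-z\le a^2/4+p$, whence
$A^2/2\le(a^2/4+p)(p+q)$ and $Q(0+,a)>0$.

Let $0<\nu_1\le\nu_2$ be the roots of $\nu^2-a\nu+1=0$, and put $\xi=v-\nu_1z$.
Then $\dot\xi=\nu_2\xi-v^2$, so $\xi\le\nu_1pe^{\nu_2t}$. From $\dot z=\nu_1z+\xi$ we get
$q\le\nu_1pTe^{\nu_2T}$. Since $1/E(T)=e^{aT-2(p+q)}$, formula (\ref{var}) gives
$Q_p\ge e^{\nu_1T-2(p+q)}/(\nu_1T)$, which tends to infinity as $p\to0$. $\blacksquare$

\medskip
{\bf Lemma 2}. {\it Every arc is the graph of a concave function $v(z)$, and $Q_{pp}<0$.}

{\it Proof.} Write $v=R\sin\theta$ and $\dot v=R\cos\theta$ with $R>0$. Then $\theta(0)=0$,
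$\theta(T)=\pi$, and $0<\theta<\pi$ in between. From $\ddot v=-v+g'(v)\dot v$ we obtain
\[
  \dot R=g'(v)R\cos^2\theta,\qquad
  \dot\theta=\Delta:=1-g'(v)\sin\theta\cos\theta .
\]
Initially $\Delta=1$. At a first zero of $\Delta$ we would have $\sin\theta\cos\theta\ne0$
and $\dot\Delta=-g''R\sin\theta\cos^2\theta>0$, which is impossible. So $\Delta>0$ on $[0,T]$,
and the slope $dv/dz=\cot\theta$ decreases.

Take $\theta$ as the independent variable, and let $H=R-g(v)\cos\theta$.
(This is the support function of the arc.) Then
\[
  H_\theta=g(v)\sin\theta,\qquad H\sin\theta=v-g(v)\sin\theta\cos\theta,\qquad
  H|_{\theta=0}=p,\quad H|_{\theta=\pi}=q .
\]
Differentiating in $p$ at fixed $\theta$ gives $v_p=H_p\sin\theta/\Delta$ and
$(H_p)_\theta=g'(v)H_p\sin^2\theta/\Delta$. Hence $H_p>0$ and
\[
  \ln Q_p=\int_0^\pi\frac{g'(v)\sin^2\theta}{\Delta}\,d\theta .
\]
Since $\partial_v(g'/\Delta)=g''/\Delta^2$ and $g''=-2$, one more differentiation gives
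\[
  \frac{Q_{pp}}{Q_p}=-2\int_0^\pi\frac{H_p\sin^3\theta}{\Delta^3}\,d\theta<0 .
  \qquad\blacksquare
\]

By Lemmas 1 and 2, $Q(p,a)-p$ is strictly concave in $p$, increases for small $p$, and
tends to $-\infty$. So it has a single critical point $p_*(a)$, which is a nondegenerate
maximum. Therefore $F_*>F_0$, and $p_*$ and $F_*$ are analytic. On the arc with $p=p_*$,
formulas (\ref{var}) give
\begin{equation}\label{critarc}
  qE(T)=p,\qquad F_*'(a)=\frac1{2p}\int_0^Tv^2E\,dt>0 .
\end{equation}

\subsection*{Monotonicity of the threshold}

We describe an arc by its horizontal chords. Such coordinates are used in
\cite{OpenAI,CCT,Feng}, and the equation for $y$ in (\ref{yL}) below is the angle equation
of \cite{CCT}. We derive everything that we need.

At a height $v\in[0,A)$ the arc has two points $z_-<z_+$. Let $E_-$ and $E_+$ be the values
of $E$ at these points, and put
\begin{gather*}
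  \alpha=z_+-g(v)>0,\qquad \beta=g(v)-z_->0,\qquad
  \ell=\frac{\alpha+\beta}2,\qquad M=\frac{z_++z_-}2,\\
  y=\ln\frac\alpha\beta,\qquad
  \rho=\frac{\alpha-\beta}{\alpha+\beta}=\tanh\frac y2,\qquad
  L=\ln\frac{E_+}{E_-},\qquad K=\frac{2g'(v)}v=\frac{2a}v-4 .
\end{gather*}
We have $dz_+/dv=-v/\alpha$ and $dz_-/dv=v/\beta$, so $d\ell/dv=-v\ell/(\alpha\beta)$.
We use $\ell$ as the independent variable and denote $d/d\ell$ of these quantities by a prime.
The top of the arc is $\ell=0$, and its base is $\ell=r:=(p+q)/2$.
Then $z_+'=\beta/\ell$ and $z_-'=-\alpha/\ell$, and therefore
\begin{equation}\label{chord}
  vv'=-\frac{\alpha\beta}{\ell}=-(1-\rho^2)\ell,\qquad
  \rho\ell=M-g(v),\qquad (\ell M)'=g(v).
\end{equation}
Using also $dt=dz/v$, we find
\[
  \alpha'=\frac\beta\ell+\frac{K\alpha\beta}{2\ell},\qquad
  \beta'=\frac\alpha\ell-\frac{K\alpha\beta}{2\ell},\qquad
  \frac{E_+'}{E_+}=-\frac{K\beta}{2\ell},\qquad
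  \frac{E_-'}{E_-}=\frac{K\alpha}{2\ell}.
\]
It follows that
\begin{equation}\label{yL}
  y'=K-\frac{2\sinh y}{\ell},\qquad L'=-K,\qquad
  \big[\ell(\alpha E_+-\beta E_-)\big]'=2\ell(E_+-E_-).
\end{equation}
At the top $L(0)=0$, and $y(0+)=0$ because the maximum of $v$ is nondegenerate.

By Lemma 2, $\ell$ is a decreasing concave function of $v$. So $v$ is a decreasing concave
function of $\ell$. Consequently \emph{$K$ is strictly increasing and convex on $[0,r)$}.

\medskip
{\bf Lemma 3}. {\it For all $a>0$ one has $aF_*'(a)<2F_*(a)$.}

{\it Proof.} We work on the arc with $p=p_*(a)$.

\emph{Step 1: an integral formula.}
We use a differential form of Massera's homothety argument \cite{Massera}.
The function $U=z^2+v^2-zg(v)$ satisfies $\dot U=g'(v)U+v^3$. Together with (\ref{critarc})
this gives
\[
  \int_0^Tv^3E\,dt=q^2E(T)-p^2=p(q-p)=2pF_* .
\]
Since $\dot E=(2v-a)E$, integration by parts and (\ref{chord}) yield
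\begin{equation}\label{I1}
  p(2F_*-aF_*')=\frac12\int_0^Tv^2\dot E\,dt=\int_0^A(E_+-E_-)v\,dv
  =\int_0^r(E_+-E_-)(1-\rho^2)\ell\,d\ell .
\end{equation}
At $\ell=r$ we have $\alpha E_+-\beta E_-=qE(T)-p=0$. So the last identity in (\ref{yL}) gives
\begin{equation}\label{I2}
  \int_0^r(E_+-E_-)\ell\,d\ell=0 .
\end{equation}

By (\ref{I2}), $L$ takes both signs. Also $L$ is strictly concave and $L(0)=0$.
Hence there are $0<\ell_0<\ell_1<r$ such that $L>0$ on $(0,\ell_1)$, $L<0$ on $(\ell_1,r)$,
and $L$ attains its maximum $L_0>0$ at $\ell_0$. The function $K$ changes sign from minus
to plus at $\ell_0$. Combining (\ref{I1}) and (\ref{I2}), we get
\[
  p(2F_*-aF_*')=\int_0^r(E_+-E_-)\big(\rho(\ell_1)^2-\rho^2\big)\ell\,d\ell .
\]
The factor $E_+-E_-$ has the sign of $L$. So it suffices to prove that
\begin{equation}\label{goal}
  |y|<y(\ell_1)\ \text{ on }(0,\ell_1),\qquad y>y(\ell_1)\ \text{ on }(\ell_1,r).
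\end{equation}

\emph{Step 2: the interval $(0,\ell_0]$.}
Write the equation for $y$ as $y'+\gamma y=K$, where $\gamma=2\sinh y/(\ell y)\ge2/\ell$
(and $\gamma=2/\ell$ when $y=0$). Then
\[
  y(\ell)=\int_0^\ell K(s)\exp\Big(-\int_s^\ell\gamma\Big)ds .
\]
On $(0,\ell_0)$ the function $K$ is negative and $|K|$ decreases, while $s^2$ increases.
By Chebyshev's integral inequality,
\[
  0<-y(\ell)\le\frac1{\ell^2}\int_0^\ell s^2|K(s)|\,ds
  \le\frac13\int_0^\ell|K(s)|\,ds\le\frac{L_0}3,\qquad 0<\ell\le\ell_0 .
\]
In particular $y'(\ell_0)>0$. So $Y=\max_{[0,\ell_0]}|y|$ is attained at an interior point.
At that point $y'=0$, and hence $2\sinh Y=\ell|K(\ell)|\le L(\ell)$. Thus
\begin{equation}\label{Y}
  3Y\le L_0,\qquad 2\sinh Y\le L_0 .
\end{equation}

\emph{Step 3: $y$ increases on $[\ell_0,r)$.}
The function $\ell y'=\ell K-2\sinh y$ is positive at $\ell_0$. At a first zero its derivative
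would equal $(\ell K)'>0$, which is impossible. So $y'>0$ on $[\ell_0,r)$, and (\ref{goal})
is reduced to the inequality $y(\ell_1)>Y$.

\emph{Step 4: $y(\ell_1)>Y$.}
On $(\ell_0,\ell_1]$ take $\eta=L_0-L\in(0,L_0]$ as the variable.
Since $K$ is convex and $K(\ell_0)=0$,
\begin{equation}\label{eta}
  \eta=\int_{\ell_0}^\ell K\,ds\le\frac{(\ell-\ell_0)K}2<\frac{\ell K}2,
  \qquad\text{and}\qquad \frac{dy}{d\eta}=1-\frac{2\sinh y}{\ell K}.
\end{equation}
We have $y\ge-Y$ at $\eta=0$, and $dy/d\eta>1$ while $y<0$. So $y>0$ at $\eta=Y$.
On $[Y,L_0]$ compare $y$ with
\[
  \tilde y(\eta)=Y\,\frac{\eta-Y}{L_0-Y},
\]
whose slope is at most $1/2$ by (\ref{Y}). Suppose that $y=\tilde y$ at some first point
$\eta\in(Y,L_0]$. There $0<y\le Y$, so the convexity of $\sinh$ and (\ref{Y}) give
\[
  2\sinh y\le\frac yY\,L_0=L_0\,\frac{\eta-Y}{L_0-Y}\le\eta .
\]
By (\ref{eta}), $dy/d\eta>1/2$ at this point. This is impossible at a first contact from
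above. Hence $y(\ell_1)>\tilde y(L_0)=Y$. $\blacksquare$

\subsection*{Weak and strong excitation}

{\bf Lemma 4}. {\it As $a\to0$,
\[
  F_*(a)=\frac{3\pi^2}{128}a^2-\Big(\frac{23\pi^4}{327680}-\frac{\pi^2}{1536}\Big)a^4+O(a^6).
\]}

{\it Proof.} Put $z=aX$ and $v=au$. Then
\[
  \dot X=u,\qquad \dot u=-X+aG(u),\qquad G(u)=u-u^2 .
\]
In this proof $\ell$, $r$, $M$ refer to the scaled system. For $a=0$ its arcs are semicircles.
For $r$ in a compact subset of $(0,\infty)$ and small $|a|$, the implicit function theorem
gives an arc whose base has half-length $r$. The midpoint of the base is analytic in $(r,a)$.
It is odd in $a$, by the symmetry $(X,t,a)\to(-X,-t,-a)$. Write it as $aB(r,a)$, so that
\[
  \frac{q-p}2=a^2B(r,a),\qquad B=B_0(r)+a^2B_1(r)+O(a^4).
\]
For $a>0$, relations (\ref{chord}) become
\[
  u^2=2\int_\ell^r(1-\rho^2)s\,ds,\qquad
  \rho=\frac a\ell\Big(\frac1\ell\int_0^\ell G(u(s))\,ds-G(u(\ell))\Big),\qquad
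  B=\frac1r\int_0^rG(u)\,d\ell .
\]
The function $u(\ell)$ is concave, $u(0)\le r$, and $u(r)=0$. Hence $0\le u(0)-u(\ell)\le\ell$,
and $\rho=O(a)$ uniformly in $\ell$. It follows that $u=u_0(1+O(a^2))$ with
$u_0=\sqrt{r^2-\ell^2}$.

Put $\ell=r\sin\psi$, $S=\sin\psi$, and $N=(\psi-\sin\psi\cos\psi)/(2S^2)$.
As $a\to0$ we obtain, pointwise and boundedly,
\[
  \frac\rho a\to\rho_1=N-\frac23rS,\qquad
  \frac{u-u_0}{a^2}\to-\frac1{u_0}\int_\ell^r\rho_1^2s\,ds .
\]
We substitute this into $B$, use $G'(u_0)/u_0=1/u_0-2$, and change the order of integration:
\[
  B_0=\frac{\pi r}4-\frac{2r^2}3,\qquad
  B_1=r\int_0^1(2rS-\psi)\Big(N-\frac23rS\Big)^2S\,dS .
\]
The function $B_0$ has a nondegenerate maximum $3\pi^2/128$ at $r_0=3\pi/16$.
So $B(\cdot,a)$ has a critical point $r_0+O(a^2)$. It corresponds to $p_*(a)$, because the
critical point of $Q-p$ is unique. Hence $F_*/a^2=B_0(r_0)+a^2B_1(r_0)+O(a^4)$.

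Integration by parts, with $d(\psi-\sin\psi\cos\psi)=2S^2d\psi$, gives the following
integrals over $0\le S\le1$:
\begin{gather*}
  \int S^3N\,dS=\frac\pi{32},\qquad \int\psi S^3\,dS=\frac{5\pi}{64},\qquad
  \int S^2N^2\,dS=\frac23-\frac{\pi^2}{16},\\
  \int\psi S^2N\,dS=\frac{\pi^2}8-\frac{10}9,\qquad
  \int\psi SN^2\,dS=\frac{\pi^3}{192}-\frac\pi{32}.
\end{gather*}
With $b=2r_0/3=\pi/8$ we get
\[
  \frac{B_1(r_0)}{r_0}=\frac35b^3-\frac{17\pi}{64}b^2+\Big(\frac{\pi^2}{16}-\frac29\Big)b
  -\frac{\pi^3}{192}+\frac\pi{32}=\frac\pi{288}-\frac{23\pi^3}{61440}.
  \qquad\blacksquare
\]

For large $a$ an arc passes near the vertex of the parabola $z=g(v)$. The use of the Airy
function at such a point is classical in the theory of relaxation oscillations
\cite{Dorodnitsyn,MR}. We need explicit bounds that are uniform in $p$.

\medskip
{\bf Lemma 5}. {\it Let $c=a/2$. For all $p>0$,
\begin{align*}
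  Q&<c^2+\omega c^{2/3} &&\text{if } c\ge2,\\
  Q&>c^2+\omega c^{2/3}-2-\tfrac12\ln(1+c^{4/3}) &&\text{if } c\ge4 .
\end{align*}
Moreover, $Q=c^2+\omega c^{2/3}-\frac23\ln c+O(1)$ as $c\to\infty$, uniformly in $p$.}

{\it Proof.} For $\xi>-\omega$ put $w=-\Ai'(\xi)/\Ai(\xi)$. The Airy equation gives
\[
  \frac{dw}{d\xi}=w^2-\xi=\frac1{\Ai(\xi)^2}\int_\xi^\infty\Ai(t)^2\,dt>0 .
\]
So $w$ increases from $-\infty$ to $+\infty$. Therefore $\Ai(\xi+t)<\Ai(\xi)e^{-w(\xi)t}$
for $t>0$, which shows that $dw/d\xi<1/(2w)$ wherever $w>0$.
Define $Z(s)$ on the real line by $s=c^{1/3}w(\xi)$, $Z=-c^{2/3}\xi$, and put $P=Z+s^2$. Then
\begin{equation}\label{Z}
  \frac{dZ}{ds}=-\frac cP,\qquad P>0,\qquad sP<\frac c2,\qquad
  c^{2/3}<Z(s)<\omega c^{2/3}=Z(-\infty)\ \text{ for } s\le0 .
\end{equation}
The lower bound for $Z$ holds because the largest zero of $\Ai'$ is $-1.018\ldots<-1$.
For $c\ge2$ we have $\omega c^{2/3}<c^2$, so $s^2<P<2s^2$ when $s\le-c$.
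Integrating $dZ/ds$ over $(-\infty,-c]$, we get
\begin{equation}\label{Zc}
  \omega c^{2/3}-1<Z(-c)<\omega c^{2/3}-\tfrac12 .
\end{equation}

Put $\zeta=z-c^2$ and $s=v-c$. System (\ref{aux}) becomes $\dot\zeta=c+s$,
$\dot s=-\zeta-s^2$. On the falling part of an arc, $s$ decreases from $s_0=A-c$ to $-c$,
and $P_1=\zeta+s^2>0$. The difference $D=Z-\zeta=P-P_1$ satisfies
\begin{equation}\label{D}
  -\frac{dD}{ds}=-\frac sP-\frac{(c+s)D}{PP_1},\qquad D(s_0)=P(s_0)>0,\qquad
  Q=c^2+Z(-c)-D(-c).
\end{equation}
Where $D=-1/2$, the right-hand side of the differential equation equals
$(c/2-sP)/(PP_1)>0$. So $D>-1/2$ throughout, and (\ref{Zc}) gives the upper bound for $Q$.

Let $c\ge4$. For $0<v<a-2$ we have $\dot v>0$ in the region $z\le v$, and
$\dot z-\dot v=-v(a-2-v)<0$ on its boundary. Hence $A\ge a-2$ and $s_0\ge c/2$.
By (\ref{Z}), $D(s_0)<1$. By (\ref{D}), $D$ decreases along the arc whenever $s>0$ and
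$D\ge0$. So $D(0)<1$.

Now let $s=-\sigma$ with $0\le\sigma\le c$. Since $\zeta$ increases along the arc,
$\zeta\ge Z(0)-D(0)>c^{2/3}-1$. Thus
\begin{equation}\label{Dsigma}
  \frac{dD}{d\sigma}=\frac\sigma P-\frac{(c-\sigma)D}{PP_1},\qquad
  P>c^{2/3}+\sigma^2,\qquad P_1>\tfrac12\big(c^{2/3}+\sigma^2\big).
\end{equation}
We have $dD/d\sigma\le\sigma/P$ whenever $D\ge0$. Therefore
\[
  -\tfrac12<D<1+\tfrac12\ln\big(1+\sigma^2c^{-2/3}\big).
\]
At $\sigma=c$ this and (\ref{Zc}) give the lower bound for $Q$.
The substitution $\sigma=c^{1/3}\tau$ also gives
\[
  \int_0^c\frac{(c-\sigma)|D|}{PP_1}\,d\sigma
  \le\int_0^\infty\frac{2+\ln(1+\tau^2)}{(1+\tau^2)^2}\,d\tau<\infty .
\]
By (\ref{Z}), $\int_0^c(\sigma/P)\,d\sigma=\frac23\ln c+O(1)$.
Integrating (\ref{Dsigma}), we obtain $D(-c)=\frac23\ln c+O(1)$, which proves the last claim.
$\blacksquare$

\subsection*{Proofs of the theorems}

{\it Proof of Theorem 2.} The claims about $F_0$ and $F_*$ follow from Lemmas 1 and 2.
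Inclusion (\ref{DI}) is symmetric under $(x,v)\to(-x,-v)$, so by Lemma 1 every solution
reaches the line $v=0$. Suppose that it does so at a distance $p>0$ from $\Lambda$, say at
$x=-F-p$. It next meets this line at $x=Q(p,a)-F>-F$. Put
\[
  \Pi(p)=Q(p,a)-2F .
\]
If $\Pi(p)\le0$, the solution stops on $\Lambda$. Otherwise $\Pi(p)$ is its new distance from
$\Lambda$. Since $\Pi$ increases, its iterates are monotone. So periodic orbits correspond
one-to-one to positive fixed points of $\Pi$, and the full return map is $\Pi\circ\Pi$.

The function $\Pi(p)-p$ has a negative second derivative. It starts from $2(F_0-F)$,
rises to $2(F_*-F)$ at $p_*$, and then falls to $-\infty$.

In case 1, $\Pi(p)\le p-2(F-F_*)$, so every solution stops after finitely many arcs.

In cases 2 and 3 the function $\Pi(p)-p$ has zeros $p_-\le p_+$. They form one double zero in
case 2. In case 3 they are simple, with $\Pi'(p_-)>1>\Pi'(p_+)>0$.
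If $p>p_-$, the iterates converge to $p_+$. If $p<p_-$, they decrease by at least
$p-\Pi(p)>0$ at each step, so the solution stops. Since $p_->0$, the interior of the cycle
corresponding to $p_-$ is a neighbourhood of $\Lambda$.

In case 4 there is a single zero $p_+$. We have $0<\Pi'(p_+)<1$, $\Pi(p)>p$ on $(0,p_+)$, and
$\Pi(p)<p$ beyond $p_+$. So the iterates of every $p>0$ converge to $p_+$. $\blacksquare$

\medskip
{\it Proof of Theorem 3.} By Lemma 3, $F_*(a)/a^2$ has a negative derivative.
By Lemma 4 it tends to $3\pi^2/128$ as $a\to0$.
Since $Q(0+,a)<2F_*(a)<Q(p_*,a)$, Lemma 5 gives
\begin{equation}\label{Flarge}
  2F_*(a)=c^2+\omega c^{2/3}-\tfrac23\ln c+O(1),\qquad a\to\infty .
\end{equation}
So $F_*/a^2\to1/8$, and $1/8<F_*/a^2<3\pi^2/128$ for all $a>0$.
For $c\ge2$ the remaining bound $2F_*<c^2+\omega c^{2/3}$ follows from Lemma 5.
For $c\le2$ it follows from $2F_*<3\pi^2c^2/16$, because $(3\pi^2/16-1)2^{4/3}<2.2<\omega$.
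Letting $p\to0$ in Lemma 5 gives (\ref{explicit2}). $\blacksquare$

\medskip
{\it Proof of Theorem 1.} By (\ref{critarc}) and (\ref{explicit}), $F_*$ is an increasing
analytic diffeomorphism of $(0,\infty)$. Let $a_*(F)$ be its inverse, and put
$m(F)=a_*(F)/\sqrt F$. By Theorem 2 for $a>0$, and by \cite{LK} for $a\le0$, global stability
is equivalent to $a<a_*(F)$. This is condition (\ref{crit}).

At $a=a_*(F)$ we have $m^{-2}=F_*(a)/a^2$, and $m_K^{-2}=3\pi^2/128$.
So (\ref{mono}) follows from Lemma 3 and (\ref{explicit}).
Inverting the expansion of Lemma 4 gives (\ref{small}). Inverting (\ref{Flarge}) gives
$c^2=2F-\omega(2F)^{1/3}+\frac13\ln F+O(1)$. Since $m^2=4c^2/F$, this is (\ref{large}).
$\blacksquare$

\subsection*{Comparison with the earlier estimates}

By Theorem 1, assertion K1 is true, and it remains true at $\mu=-m_K\sqrt{\Phi\kappa}$.
No constant larger than $m_K$ works for all $J$ and $k$. In the other direction,
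$\mu\le-2\sqrt{2\Phi\kappa}$ guarantees a stable limit cycle for all $J$ and $k$,
and this constant is also optimal.

Assertion K2 fails in two ways for every choice of $J,k,\Phi,\kappa$. There are no cycles
when $m_K<-\mu/\sqrt{\Phi\kappa}<m(F)$. There is only one cycle when $-\mu$ is large,
because $F_0(a)\to\infty$ by (\ref{explicit2}). A failure of the first kind was seen
numerically in \cite{LK} for $F=3$.

For a given $\mu<0$, the condition of \cite{LK} asks for dry friction
$\Phi>\mu^2/(4\kappa)$. By (\ref{explicit}) it is enough to have
\[
  \Phi\kappa\ge\min\Big\{\frac{3\pi^2}{128}\mu^2,\
  \frac{\mu^2}8+\frac\omega2\Big(\frac{Jk|\mu|}2\Big)^{2/3}\Big\}.
\]
This condition is asymptotically exact for both weak and strong excitation.
For strong excitation it asks for asymptotically half as much friction as \cite{LK}.

\section*{CONCLUSIONS}

For the Keldysh model with one degree of freedom, harmonic balance always errs on the safe
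side. The ratio of the true threshold to Keldysh's threshold grows monotonically with
$\Phi\kappa/(Jk)$, from $1$ to $\pi\sqrt3/4\approx1.36$. Global stability is always lost
through a double limit cycle at a positive distance from the stationary segment, so flutter
first appears as a hidden oscillation.

The function $m$ is determined by (\ref{defF}), and we do not have a closed form for it.
Our proofs use the geometry of the plane and do not apply to Keldysh's model with two
degrees of freedom \cite{Keldysh,LK-DAN,KAMMKK}.

\end{document}
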